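\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hu}{\widehat{u}}
\newcommand{\ou}{\overline{u}}

\begin{document}

\begin{center}
\textbf{\large Global Multiplicity of Positive Solutions for the Fractional $p$-Laplacian\\ with Critical Concave-convex Nonlinearities: the Full Range of Exponents}\\[2mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the Dirichlet problem
\[
(-\Delta)_p^s u=\lambda u^{q-1}+u^{p_s^*-1}\ \text{ in }\Omega,\qquad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ in }\R^n\setminus\Omega,
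\]
with $s\in(0,1)$, $1<q<p$, $n>sp$ and $p_s^*=\frac{np}{n-sp}$, in an arbitrary bounded open set $\Omega$. We prove that there is $\Lambda\in(0,\infty)$ such that the problem has two ordered solutions for every $\lambda\in(0,\Lambda)$, at least one for $\lambda=\Lambda$, and none for $\lambda>\Lambda$. Ye and Zhang obtained a second solution for small $\lambda$, when $p\ge2$, $q>p_s^*-1$ and $\partial\Omega$ is $C^{1,1}$. All four restrictions are removed here. The proof also covers the classical $p$-Laplacian, where it removes the conditions on $p$ and $q$ of Garc\'{\i}a Azorero, Manfredi and Peral.
\end{abstract}

\section{Introduction}
This paper deals with the positive solutions of
\begin{equation}\tag{$P_\lambda$}
\begin{cases}
(-\Delta)_p^s u=\lambda |u|^{q-2}u+|u|^{p_s^*-2}u &\text{in }\Omega,\\
u=0&\text{in }\R^n\setminus\Omega.
\end{cases}
\end{equation}
Here $s\in(0,1)$, $1<q<p$, $n>sp$, $\lambda>0$, $p_s^*=\frac{np}{n-sp}$, and $\Omega\subset\R^n$ is a nonempty bounded open set. To describe the functional setting, put
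\[
Du(x,y)=u(x)-u(y),\qquad d\nu=\frac{dx\,dy}{|x-y|^{n+sp}},\qquad J(a)=|a|^{p-2}a,\qquad \|u\|^p=\int_{\R^{2n}}|Du|^p\,d\nu,
\]
and write $|\cdot|_m$ for the norm of $L^m$. We work in
\[
X=W_0^{s,p}(\Omega)=\{u\in L^p(\R^n):\ \|u\|<\infty,\ u=0\text{ a.e. in }\R^n\setminus\Omega\}.
\]
With the norm $\|\cdot\|$ this is a uniformly convex Banach space. It embeds continuously in $L^{p_s^*}(\Omega)$ and compactly in $L^m(\Omega)$ for $1\le m<p_s^*$ (apply \cite[Theorems 6.5, 7.1]{DPV} with a ball containing $\Omega$). The operator is defined by
\[
\langle(-\Delta)_p^su,\varphi\rangle=\int_{\R^{2n}}J(Du)\,D\varphi\,d\nu .
\]
Solutions are always weak solutions in $X$, and \emph{positive} means positive a.e.\ in $\Omega$. The positive solutions of $(P_\lambda)$ are the nonzero critical points of
\[
I_\lambda(u)=\frac1p\|u\|^p-\frac\lambda q|u^+|_q^q-\frac1{p_s^*}|u^+|_{p_s^*}^{p_s^*},\qquad u\in X.
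\]
The loss of compactness of $I_\lambda$ is governed by the Sobolev constant
\[
S_{s,p}=\inf_{u\in D^{s,p}(\R^n)\setminus\{0\}}\frac{\|u\|^p}{|u|_{p_s^*}^p},\qquad D^{s,p}(\R^n)=\{u\in L^{p_s^*}(\R^n):\|u\|<\infty\}.
\]

The local counterpart of $(P_\lambda)$, with $1<q<p<n$ and $p^*=\frac{np}{n-p}$, is
\begin{equation}\label{local}
-\Delta_pu=\lambda|u|^{q-2}u+|u|^{p^*-2}u\ \text{ in }\Omega,\qquad u\in W_0^{1,p}(\Omega).
\end{equation}
In smooth domains the following is known.
\begin{itemize}
\item For $p=2$, Ambrosetti, Brezis and Cerami \cite{ABC} found $\Lambda\in(0,\infty)$ such that \eqref{local} has at least two positive solutions for $0<\lambda<\Lambda$, at least one for $\lambda=\Lambda$, and none for $\lambda>\Lambda$.
\item For $p\ne2$, Garc\'{\i}a Azorero and Peral \cite{GP} and Garc\'{\i}a Azorero, Manfredi and Peral \cite{GMP} obtained a second positive solution provided that
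\begin{equation}\label{GPcond}
\frac{2n}{n+2}<p<3,\qquad\text{or}\qquad p\ge3\ \text{ and }\ q>p^*-\frac2{p-1}.
\end{equation}
The same condition for $p\ge3$ appears in the recent work \cite{BBD} on mixed local-nonlocal operators. For small $\lambda$ there is also an approach through the Nehari manifold, see for instance \cite{Hsu}.
\end{itemize}
For the nonlocal problem, the results closest to ours are these.
\begin{itemize}
\item Barrios, Colorado, Servadei and Soria \cite{BCSS} proved the analogue of the theorem of \cite{ABC} for $p=2$.
\item For $p>1$ and $\partial\Omega\in C^{1,1}$, Zhang \cite{Z} (published as Ye and Zhang \cite{YZ}) showed that positive solutions exist exactly for $\lambda$ in an interval $(0,\Lambda]$. A second one is found in \cite[Theorem 1.3]{Z} when
\begin{equation}\label{Zcond}
p\ge2,\qquad p-1<q<p,\qquad n>\frac{sp(q+1)}{q+1-p},\qquad \lambda\text{ is small}.
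\end{equation}
The condition on $n$ amounts to $q>p_s^*-1$. Even for these exponents, \cite[Remark 1.4]{Z} leaves open whether two solutions exist for all $\lambda<\Lambda$.
\item Multiple positive solutions in $C^{1,1}$ domains are also the subject of \cite{DHS}. We know that paper only through its abstract, and do not compare ranges of parameters with it. A weighted problem in $\R^n$ is treated in \cite{GLOS} by the Nehari method.
\end{itemize}

Our aim is to prove the full theorem of Ambrosetti, Brezis and Cerami for $(P_\lambda)$ and for \eqref{local}, with no additional condition on the exponents or on $\partial\Omega$. We start with the first solution.

\begin{theorem}\label{T1}
Let $s\in(0,1)$, $1<q<p$, $n>sp$, and let $\Omega$ be a bounded open set. There is $\Lambda\in(0,\infty)$ with the following properties.
\begin{itemize}
\item[(i)] $(P_\lambda)$ has a positive solution if and only if $\lambda\le\Lambda$.
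\item[(ii)] For $0<\lambda\le\Lambda$ there is a minimal positive solution $u_\lambda\in L^\infty(\Omega)$. It is strictly increasing in $\lambda$, $|u_\lambda|_\infty\to0$ as $\lambda\to0^+$, and $u_\lambda\to u_\Lambda$ a.e.\ as $\lambda\to\Lambda^-$.
\item[(iii)] For $0<\lambda<\Lambda$ there is a positive solution $\hu_\lambda$ which is a local minimizer of $I_\lambda$ in $X$, and $I_\lambda(\hu_\lambda)<0$.
\end{itemize}
\end{theorem}

For $C^{1,1}$ domains, (i) and (ii) are essentially \cite[Theorem 1.1]{Z}. In such domains (iii) is obtained from Hopf's lemma and the equivalence of H\"older and Sobolev local minimizers (\cite{IMS} for $p\ge2$, \cite{IM} for $p<2$). These tools need a regular boundary. We argue directly in $X$, as Alama \cite{Al} and Haitao \cite{Ha} did for the Laplacian. The linear structure is replaced by the Picone inequality of Brasco and Franzina \cite{BF} and a one-sided coercivity estimate (Lemma \ref{Lcoer}). This gives more than local minimality: $\hu_\lambda$ is surrounded by an energy barrier of positive height (Proposition \ref{Pbarrier}).

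The main result of the paper is the following.

\begin{theorem}\label{T2}
Let $s\in(0,1)$, $1<q<p$, $n>sp$, and let $\Omega$ be a bounded open set. For every $\lambda\in(0,\Lambda)$, problem $(P_\lambda)$ has at least two positive solutions. More precisely, it has a solution $v_\lambda\in L^\infty(\Omega)$ such that
\[
0<u_\lambda\le\hu_\lambda<v_\lambda\ \text{ a.e. in }\Omega,\qquad I_\lambda(v_\lambda)<I_\lambda(\hu_\lambda)+\frac snS_{s,p}^{\frac n{sp}}.
\]
\end{theorem}

The central point is the estimate of the mountain pass level. Let $U_\eps$ be a minimizer for $S_{s,p}$ concentrated at scale $\eps$, and let $\mu=\eps^{(n-sp)/p}$. In \cite{Z} the first solution is cut off near a point, and a truncation of $U_\eps$ is placed in the hole. The resulting error terms are at best of order $\mu$. They are compensated by the concave term, of order $\mu^{p_s^*-q}$, and this is the origin of the condition $q>p_s^*-1$.

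We make no hole, and use the interaction of the two functions in the critical term, which lowers the energy by a multiple of $\mu$. This gain is classical, see \cite{Ta,ABC,GP}. The difficulty for $p\ne2$ is to keep the interaction in the norm below it. For this purpose we take
\[
w_\eps=(U_\eps-\kappa)^+,
\]
with $\kappa$ chosen so that $w_\eps$ is supported in a ball of the shrinking radius $\rho=\mu^{1/(n-s)}$, and we center it at a Lebesgue point of the energy density of the first solution. A dyadic decomposition then shows that all the errors are $O(\mu\rho^s)=o(\mu)$, whatever the exponents are (Proposition \ref{Plevel}).

The smallness of $\lambda$ serves in \cite{Z} to exclude that the mountain pass solution is zero. Following an idea of \cite{ABC}, we modify the nonlinearity below $\hu_\lambda$, so that every critical point lies above $\hu_\lambda$.

\begin{remark}
Proposition \ref{Plevel} holds for every nonnegative function in $X$. It uses no equation for that function, no regularity, and no contribution of the concave term.
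\end{remark}

Finally, the same proofs apply to the local problem.

\begin{theorem}\label{T3}
Let $1<q<p<n$ and let $\Omega$ be a bounded connected open set. There is $\Lambda\in(0,\infty)$ such that \eqref{local} has no positive solution for $\lambda>\Lambda$, a minimal positive solution $u_\lambda$ for $0<\lambda\le\Lambda$, and a second positive solution $v_\lambda\ge u_\lambda$, $v_\lambda\ne u_\lambda$, for every $\lambda\in(0,\Lambda)$.
\end{theorem}

Thus neither \eqref{GPcond} nor \eqref{Zcond} is needed. Section \ref{S2} collects the tools. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}.

\section{Notations and Preliminaries}\label{S2}
We abbreviate
\[
r=p_s^*,\qquad A=(-\Delta)_p^s,\qquad S=S_{s,p},\qquad \cS=S^{\frac n{sp}}=S^{\frac r{r-p}},
\]
and note that $\frac1p-\frac1r=\frac sn$. We set $f_\lambda(t)=\lambda(t^+)^{q-1}+(t^+)^{r-1}$ and $F_\lambda(t)=\int_0^tf_\lambda$. The letters $C,c$ stand for positive constants that may change from line to line, $m'=\frac m{m-1}$, $B_R=B_R(0)$, $u\vee v=\max\{u,v\}$ and $u\wedge v=\min\{u,v\}$. Inequalities between functions hold a.e., and inequalities in $X^*$ are tested on nonnegative elements of $X$. All test functions below are admissible because a Lipschitz function of two elements of $X$, vanishing at $(0,0)$, belongs to $X$.

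\subsection{Truncations of the minimizers for $S_{s,p}$}
We quote the following from Brasco, Mosconi and Squassina \cite{BMS}; see also \cite[Section 2]{MPSY}.

\begin{lemma}\label{LU}
There are a positive function $U\in D^{s,p}(\R^n)\cap L^\infty(\R^n)$ and $C_0>0$ such that $\|U\|^p=|U|_r^r=\cS$,
\[
\langle AU,\varphi\rangle=\int_{\R^n}U^{r-1}\varphi\,dx\quad\text{for all }\varphi\in D^{s,p}(\R^n),
\]
and $U(x)^{p-1}\le C_0|x|^{sp-n}$ for $x\ne0$.
\end{lemma}

Since $\frac{(r-1)(n-sp)}{p-1}=n+\frac{sp}{p-1}>n$, the number $m_0=\int_{\R^n}U^{r-1}dx$ is finite. For $\eps>0$ let
\[
\mu=\eps^{\frac{n-sp}p},\qquad U_\eps(x)=\mu^{-1}U(x/\eps).
\]
Then $U_\eps$ solves the same equation as $U$, and $\|U_\eps\|^p=|U_\eps|_r^r=\cS$. From $\eps^n=\mu^r$ and $\eps^{n-sp}=\mu^p$ we get
\begin{equation}\label{scal}
\int_{\R^n}U_\eps^{r-1}dx=m_0\mu,\qquad U_\eps(x)^{p-1}\le C_0\mu|x|^{sp-n}.
\end{equation}
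Define
\begin{equation}\label{defw}
\rho=\mu^{\frac1{n-s}},\qquad \kappa=(C_0\mu\rho^{sp-n})^{\frac1{p-1}}=C_0^{\frac1{p-1}}\rho^s,\qquad w_\eps=(U_\eps-\kappa)^+ .
\end{equation}
By \eqref{scal}, $w_\eps=0$ outside $B_\rho$. For $R>0$ put
\[
G_R=\{(x,y)\in\R^{2n}:\min\{|x|,|y|\}<R\}.
\]
The device of truncating $U_\eps$ by composition, and estimating the result through the equation, is due to Mosconi, Perera, Squassina and Yang \cite{MPSY}.

\begin{lemma}\label{Lw}
There is $C>0$ such that for all $\eps,R>0$,
\begin{gather}
\|w_\eps\|^p\le\cS,\qquad |w_\eps|_r^r\ge\cS-C\mu\rho^s,\label{w1}\\
\int_{\R^{2n}\setminus G_R}|Dw_\eps|^p\,d\nu\le C\mu^{p'}R^{-\frac{n-sp}{p-1}}.\label{w2}
\end{gather}
\end{lemma}
\begin{proof}
We have $|Dw_\eps|\le|DU_\eps|$. Since $0\le U_\eps-w_\eps\le\kappa$, convexity gives $w_\eps^r\ge U_\eps^r-r\kappa U_\eps^{r-1}$. Together with \eqref{scal} and \eqref{defw}, this proves \eqref{w1}.

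Let $\ell=(C_0\mu R^{sp-n})^{1/(p-1)}$ and $\varphi=U_\eps\wedge\ell\in D^{s,p}(\R^n)$. By \eqref{scal}, $\varphi=U_\eps$ outside $B_R$, so $|Dw_\eps|\le|D\varphi|$ outside $G_R$. Moreover $|D\varphi|^p\le J(DU_\eps)D\varphi$ everywhere, because $t\mapsto t\wedge\ell$ is nondecreasing and $1$-Lipschitz. Hence the left side of \eqref{w2} is at most
\[
\langle AU_\eps,\varphi\rangle=\int_{\R^n}U_\eps^{r-1}\varphi\,dx\le m_0\mu\ell=C\mu^{p'}R^{-\frac{n-sp}{p-1}}.\qedhere
\]
\end{proof}

\subsection{Further auxiliary results}
Lemmas \ref{Lbasic}--\ref{LBL} are known in various forms, and no novelty is claimed for them. We include short proofs, since we need them without assumptions on $\partial\Omega$.

\begin{lemma}\label{Lbasic}
Let $u,v\in X$ and $h\in X^*$.
\begin{itemize}
\item[(i)] The equation $Az=h$ has a unique solution $z\in X$. If $z_j\rightharpoonup u$ in $X$ and $Az_j\to h$ in $X^*$, then $Au=h$.
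\item[(ii)] If $Au\le Av$, then $u\le v$.
\item[(iii)] $\|u\vee v\|^p+\|u\wedge v\|^p\le\|u\|^p+\|v\|^p$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The equation says that $z$ minimizes the strictly convex coercive functional $\frac1p\|\cdot\|^p-\langle h,\cdot\rangle$. This minimality passes to the limit by weak lower semicontinuity of the norm.

(ii) The function $(J(Du)-J(Dv))\,D(u-v)^+$ is nonnegative, and is positive where $D(u-v)^+\ne0$. Its integral is nonpositive by assumption, so $(u-v)^+=0$.

(iii) The numbers $D(u\vee v)$ and $D(u\wedge v)$ lie between $Du$ and $Dv$, and their sum is $Du+Dv$. The claim follows from the convexity of $|\cdot|^p$.
\end{proof}

Comparison principles for $A$ are studied in \cite{Ja,IMP,YZ2}. An almost everywhere form of the strong one is enough for us.

\begin{lemma}\label{Lstrong}
If $u,v\in X$, $Au\le Av$ and $u\ne v$, then $u<v$ a.e.\ in $\Omega$. In particular, if $Av\ge0$ and $v\neq0$, then $v$ is positive.
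\end{lemma}
\begin{proof}
By Lemma \ref{Lbasic}, $d=v-u\ge0$. The function $K=J(Dv)-J(Du)\in L^{p'}(\nu)$ is antisymmetric and has the sign of $Dd$. Let $0\le\psi\in C_c^\infty(\Omega)$ and $\chi_k=(1-kd)^+$. We test $Av-Au\ge0$ with $\psi\chi_k$, and use
\[
D(\psi\chi_k)=\chi_k(x)D\psi-\psi(y)\big(\chi_k(y)-\chi_k(x)\big).
\]
By symmetry we may integrate over $\{Dd>0\}$ only, and we obtain
\[
\int_{\{Dd>0\}}K\psi(y)\big(\chi_k(y)-\chi_k(x)\big)\,d\nu\le\int_{\{Dd>0\}}K\chi_k(x)|D\psi|\,d\nu .
\]
On $\{Dd>0\}$ we have $d(x)>0$, so the right side tends to $0$ as $k\to\infty$ by dominated convergence. The integrand on the left is nonnegative, and Fatou's lemma gives
\[
\int_{\{d(x)>0=d(y)\}}K\psi(y)\,d\nu=0 .
\]
Now $K>0$ on this set, and $\{d>0\}$ has positive measure. Hence $\psi=0$ a.e.\ on $\{d=0\}$. As $\psi$ is arbitrary, $d>0$ a.e.\ in $\Omega$.
\end{proof}

The next lemma is an integrated form of the Picone inequality of \cite{BF}.

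\begin{lemma}\label{LPicone}
Let $u\in X$ be positive, with $Au=h\in L^{r'}(\Omega)$ and $h\ge0$. For $0\le z\in X$ and $1<m\le p$,
\begin{equation}\label{Pic1}
\int_\Omega hu^{1-m}z^m\,dx\le\|u\|^{p-m}\|z\|^m .
\end{equation}
Consequently,
\begin{equation}\label{Pic2}
\frac1p\big(\|z\|^p-\|u\|^p\big)\ge\frac1q\int_\Omega hu^{1-q}(z^q-u^q)\,dx .
\end{equation}
\end{lemma}
\begin{proof}
Let $z_k=z\wedge k$ and $\varphi_k=z_k^m(u+\frac1k)^{1-m}\in X$. By convexity of $t^m$,
\[
\frac{(a+b)^m}{(\alpha+\beta)^{m-1}}\le\frac{a^m}{\alpha^{m-1}}+\frac{b^m}{\beta^{m-1}}\qquad\text{for }a,b\ge0,\ \alpha,\beta>0.
\]
Where $Du>0$, take $a=|Dz_k|$, $b=z_k(y)$, $\alpha=Du$ and $\beta=u(y)+\frac1k$. This gives $D\varphi_k\le|Dz|^m(Du)^{1-m}$. By symmetry,
\begin{equation}\label{Pic0}
J(Du)D\varphi_k\le|Du|^{p-m}|Dz|^m
\end{equation}
everywhere. H\"older's inequality yields $\int_\Omega h\varphi_k\,dx\le\|u\|^{p-m}\|z\|^m$, and \eqref{Pic1} follows by monotone convergence. For \eqref{Pic2}, take $m=q$ and use $\int_\Omega hu\,dx=\|u\|^p$ together with $\|u\|^{p-q}\|z\|^q\le\frac qp\|z\|^p+(1-\frac qp)\|u\|^p$.
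\end{proof}

For the boundedness of solutions see \cite{CMS}. The level set argument below goes back to \cite[Chapter 2]{LaUr}.

\begin{lemma}\label{Lbdd}
If $0\le u\in X$ and $Au\le C(1+u^{r-1})$, then $u\in L^\infty(\Omega)$.
\end{lemma}
\begin{proof}
For $k\ge1$ let $z_k=(u-k)^+$, $y(k)=|z_k|_1$ and $a(k)=|\{u>k\}|$. The function $y$ is Lipschitz, $y'=-a$ a.e., and
\begin{equation}\label{ysmall}
k^{r-1}y(k)\le\int_{\{u>k\}}u^r\,dx\to0\qquad\text{as }k\to\infty.
\end{equation}
Suppose that $y(k)>0$ for all $k$. We have
\[
S|z_k|_r^p\le\|z_k\|^p\le\langle Au,z_k\rangle\le C|z_k|_r^r+Ck^{r-1}y(k).
\]
Since $|z_k|_r\to0$ and $r>p$, it follows that $|z_k|_r^p\le Ck^{r-1}y(k)$ for large $k$. Combined with $y\le|z_k|_r\,a^{1/r'}$, this gives $y^{p-1}\le Ck^{r-1}a^{p/r'}$. With $\theta=\frac{r-p}{p(r-1)}$, the last inequality reads $-(y^\theta)'\ge ck^{-r/p}$. Integrating over $(k,\infty)$, we get $y(k)^\theta\ge ck^{1-r/p}=ck^{-\theta(r-1)}$, which contradicts \eqref{ysmall}.
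\end{proof}

Recall that if $\xi_j$ is bounded in $L^m$ of a measure space, $1<m<\infty$, and $\xi_j\to\xi$ a.e., then $\xi_j\rightharpoonup\xi$ in $L^m$, and $|\xi_j|_m^m=|\xi|_m^m+|\xi_j-\xi|_m^m+o(1)$ by the Brezis--Lieb lemma \cite{BL}.

\begin{lemma}\label{LBL}
Let $u_j\rightharpoonup u$ in $X$ and $u_j\to u$ a.e. Assume that $Au_j-h_j\to0$ in $X^*$, with $h_j$ bounded in $L^{r'}(\Omega)$. Then, along a subsequence, $Au_j\rightharpoonup Au$ in $X^*$ and $\|u_j\|^p=\|u\|^p+\|u_j-u\|^p+o(1)$.
\end{lemma}
\begin{proof}
We have $Du_j\to Du$ $\nu$-a.e. Apply the facts just recalled to $J(Du_j)$ in $L^{p'}(\nu)$ and to $Du_j$ in $L^p(\nu)$. (The assumption on $Au_j$ will matter only in Section \ref{S5}.)
\end{proof}

We come to the coercivity estimate. Let
\[
\Phi(t)=\min\{t,t^2\},\qquad t\ge0.
\]
For $p<2$, uniform convexity bounds the left side of \eqref{coer} below only by a multiple of $\|z\|^2$ when $z$ is small, and this does not dominate the critical term if $r\le2$. Passing from $z$ to $\Phi(z)$ restores the power $p$.

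\begin{lemma}\label{Lcoer}
Let $v\in X$ satisfy $0\le v\le M$ and $Av\ge0$. There is $c=c(p,M)>0$ such that
\begin{equation}\label{coer}
\|v+z\|^p-\|v\|^p\ge c\,\|\Phi(z)\|^p\qquad\text{for all }0\le z\in X.
\end{equation}
\end{lemma}
\begin{proof}
Let $\mathcal B(a,b)=|a+b|^p-|a|^p-pJ(a)b\ge0$. By \cite[Lemma 4.2]{Li}, for real numbers or vectors $a$ and $b\ne0$,
\begin{equation}\label{Breg}
\mathcal B(a,b)\ge c_p|b|^p\ \text{ if }p\ge2,\qquad \mathcal B(a,b)\ge c_p(|a|+|b|)^{p-2}|b|^2\ \text{ if }1<p<2.
\end{equation}
Since $\langle Av,z\rangle\ge0$, the left side of \eqref{coer} is at least $\int\mathcal B(Dv,Dz)\,d\nu$. For a function $\psi$ write $\psi^\sharp(x,y)=\psi(x)\vee\psi(y)$, and put $\zeta=z^\sharp\wedge1$. As $0\le\Phi'(t)\le2(t\wedge1)$, we have
\begin{equation}\label{Phi}
|D\Phi(z)|\le2\zeta|Dz|,\qquad \zeta^2\le\Phi(z)^\sharp .
\end{equation}
For $p\ge2$ the lemma follows at once from \eqref{Breg} and \eqref{Phi}.

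Let $1<p<2$. We first prove the Caccioppoli inequality
\begin{equation}\label{Cacc}
\int|Dv|^p(\psi^\sharp)^p\,d\nu\le(pM)^p\|\psi\|^p\qquad\text{for }0\le\psi\in X.
\end{equation}
By truncation and monotone convergence we may assume that $\psi$ is bounded. Then $0\le\varphi=(M-v)\psi^p\in X$, and
\[
D\varphi=-\psi(x)^pDv+(M-v(y))\big(\psi(x)^p-\psi(y)^p\big).
\]
Hence, where $\psi(x)\ge\psi(y)$,
\begin{equation}\label{Cacc0}
J(Dv)D\varphi\le-|Dv|^p(\psi^\sharp)^p+pM|Dv|^{p-1}(\psi^\sharp)^{p-1}|D\psi| .
\end{equation}
Both sides are symmetric in $(x,y)$, so this holds everywhere. The left side has nonnegative integral, and H\"older's inequality gives \eqref{Cacc}.

Now take $\psi=\Phi(z)$. Fix $\sigma\in(0,1]$ with $(2\sigma pM)^p\le\frac12$, and let $E=\{|Dz|\le\sigma\zeta|Dv|\}$. On $E$, \eqref{Phi} gives $|D\psi|\le2\sigma\psi^\sharp|Dv|$. Thus, by \eqref{Cacc},
\[
\int_E|D\psi|^p\,d\nu\le\tfrac12\|\psi\|^p .
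\]
Outside $E$ we have $Dz\ne0$, hence $\zeta>0$, and $|Dv|+|Dz|\le\frac2{\sigma\zeta}|Dz|$. Since $\zeta\le1$ and $2-p<p$, we find there
\[
\mathcal B(Dv,Dz)\ge c_p\Big(\frac{\sigma\zeta}2\Big)^{2-p}|Dz|^p\ge c\,\zeta^p|Dz|^p\ge c\,|D\psi|^p .
\]
Therefore $\|\psi\|^p\le\frac12\|\psi\|^p+C\int\mathcal B(Dv,Dz)\,d\nu$, which proves \eqref{coer}.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}
Define
\[
\Lambda=\sup\{\lambda>0:(P_\lambda)\text{ has a positive solution}\}.
\]
By a \emph{regular supersolution} of $(P_\lambda)$ we mean a positive $w\in X\cap L^\infty(\Omega)$ with $Aw\in L^\infty(\Omega)$ and $Aw\ge f_\lambda(w)$. By Lemma \ref{Lbdd}, every positive solution of $(P_{\lambda'})$ with $\lambda'\ge\lambda$ is one. The next two lemmas follow the scheme of \cite{ABC,Z}, with Lemma \ref{LPicone} in place of boundary estimates.

\begin{lemma}\label{Lmin}
If $(P_\lambda)$ has a regular supersolution, then it has a positive solution $u_\lambda$ lying below every regular supersolution. In particular, $u_\lambda$ is the minimal positive solution.
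\end{lemma}
\begin{proof}
The functional $E(u)=\frac1p\|u\|^p-\frac\lambda q|u^+|_q^q$ is coercive and weakly lower semicontinuous, and takes negative values. So it has a minimizer $z_0\ne0$. Since $Az_0=\lambda(z_0^+)^{q-1}$, Lemma \ref{Lstrong} shows that $z_0$ is positive.

Let $w$ be any regular supersolution and $z=z_0\vee w$. By Lemma \ref{Lbasic}(iii),
\[
E(z)-E(w)\le E(z_0)-E(z_0\wedge w)\le0 .
\]
On the other hand, $w^{1-q}Aw\ge\lambda+w^{r-q}$ and $z\ge w$, so \eqref{Pic2} gives
\[
E(z)-E(w)\ge\frac1q\int_\Omega w^{r-q}(z^q-w^q)\,dx .
\]
Hence $z=w$, that is, $z_0\le w$.

Define $z_{j+1}$ by $Az_{j+1}=f_\lambda(z_j)$. Since $Az_0\le f_\lambda(z_0)$ and $f_\lambda$ is nondecreasing, Lemma \ref{Lbasic}(ii) gives $z_j\le z_{j+1}\le w$ by induction. Also $\|z_{j+1}\|^p\le\int_\Omega f_\lambda(w)w\,dx$. So $z_j$ converges a.e.\ and weakly in $X$ to some $u_\lambda$ with $z_0\le u_\lambda\le w$, and $f_\lambda(z_j)\to f_\lambda(u_\lambda)$ in $L^{r'}(\Omega)$. By Lemma \ref{Lbasic}(i), $u_\lambda$ solves $(P_\lambda)$. The sequence $z_j$, and hence $u_\lambda$, does not depend on $w$.
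\end{proof}

\begin{lemma}\label{LLambda}
We have $0<\Lambda<\infty$. The minimal solution $u_\lambda$ exists for all $\lambda\in(0,\Lambda)$, is nondecreasing in $\lambda$, and $|u_\lambda|_\infty\to0$ as $\lambda\to0^+$.
\end{lemma}
\begin{proof}
Let $e\in X$ solve $Ae=1$. It is positive and bounded by Lemmas \ref{Lstrong} and \ref{Lbdd}. For $\tau>0$, the function $\tau e$ is a regular supersolution as soon as
\[
\lambda(\tau|e|_\infty)^{q-1}+(\tau|e|_\infty)^{r-1}\le\tau^{p-1}.
\]
For each small $\tau$, this holds for all sufficiently small $\lambda$, and then $u_\lambda\le\tau e$. So $\Lambda>0$ and $|u_\lambda|_\infty\to0$.

Comparing $t$ with $\lambda^{1/(r-q)}$, we see that $t^{1-p}f_\lambda(t)\ge\lambda^{\frac{r-p}{r-q}}$ for all $t>0$. If $(P_\lambda)$ has a positive solution, then \eqref{Pic1} with $m=p$ gives
\[
\lambda^{\frac{r-p}{r-q}}|z|_p^p\le\|z\|^p\qquad\text{for all }0\le z\in X.
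\]
Thus $\Lambda<\infty$. The other assertions follow from Lemma \ref{Lmin}, applied with solutions of $(P_{\lambda'})$, $\lambda'>\lambda$, as supersolutions.
\end{proof}

\begin{proposition}\label{Pbarrier}
Let $0<\lambda<\lambda'<\Lambda$ and $\ou=u_{\lambda'}$, and set
\[
N(u)=\big|\Phi\big((u-\ou)^+\big)\big|_r,\qquad u\in X.
\]
Then $I_\lambda$ attains its minimum over $\{u\in X:u\le\ou\}$ at some $\hu_\lambda$, with $I_\lambda(\hu_\lambda)<0$. Moreover, there are $c_0,\delta_0>0$ such that
\begin{equation}\label{barrier}
I_\lambda(u)\ge I_\lambda(\hu_\lambda)+c_0N(u)^p\qquad\text{for all }u\in X\text{ with }N(u)\le\delta_0 .
\end{equation}
In particular, $\hu_\lambda$ is a local minimizer of $I_\lambda$ in $X$ and a positive solution of $(P_\lambda)$.
\end{proposition}
\begin{proof}
The set $\{u\le\ou\}$ is closed and convex, and $0\le F_\lambda(u)\le F_\lambda(\ou)$ on it. So $I_\lambda$ is coercive there and, by dominated convergence, sequentially weakly lower semicontinuous. Hence a minimizer $\hu_\lambda$ exists. Its energy is negative because $I_\lambda(t\ou)<0$ for small $t>0$.

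Let $u\in X$ and $z=(u-\ou)^+$, so that $u\vee\ou=\ou+z$. By Lemma \ref{Lbasic}(iii),
\begin{equation}\label{split}
I_\lambda(u)\ge I_\lambda(u\wedge\ou)+I_\lambda(\ou+z)-I_\lambda(\ou)\ge I_\lambda(\hu_\lambda)+I_\lambda(\ou+z)-I_\lambda(\ou).
\end{equation}
We have two lower bounds for $Q=\frac1p(\|\ou+z\|^p-\|\ou\|^p)$. Lemma \ref{Lcoer} with the Sobolev inequality, and \eqref{Pic2}, give respectively
\[
Q\ge c_1N(u)^p,\qquad Q\ge\int_\Omega\int_{\ou}^{\ou+z}\big(\lambda'+\ou^{\,r-q}\big)t^{q-1}\,dt\,dx,
\]
where $c_1>0$ does not depend on $u$. Let $M=|\ou|_\infty$ and $\gamma=\frac12(\lambda'-\lambda)$. Choose $\theta,\eta\in(0,1)$ such that
\[
\theta(\lambda'+M^{r-q})\le\gamma,\qquad (a+\eta)^{r-q}-a^{r-q}\le\gamma\quad\text{for all }a\in[0,M].
\]
Using the first bound for $\theta Q$ and the second for $(1-\theta)Q$, we get
\[
I_\lambda(\ou+z)-I_\lambda(\ou)\ge\theta c_1N(u)^p+\int_\Omega\int_{\ou}^{\ou+z}\big(\gamma+\ou^{\,r-q}-t^{r-q}\big)t^{q-1}\,dt\,dx .
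\]
Where $z\le\eta$, the inner integral is nonnegative. Where $z>\eta$, we have $\Phi(z)\ge\eta z$, and the inner integral is at least
\[
-\frac1r(M+z)^r\ge-\frac1r\Big(1+\frac M\eta\Big)^rz^r\ge-C\Phi(z)^r .
\]
Consequently $I_\lambda(\ou+z)-I_\lambda(\ou)\ge\theta c_1N(u)^p-CN(u)^r$. Since $r>p$, this and \eqref{split} prove \eqref{barrier}.

As $\Phi$ is Lipschitz, $N$ is continuous on $X$, and $N(\hu_\lambda)=0$. So $\hu_\lambda$ is a local minimizer in $X$, and $A\hu_\lambda=f_\lambda(\hu_\lambda)\ge0$. It is nonzero, hence positive by Lemma \ref{Lstrong}.
\end{proof}

From now on, for each $\lambda\in(0,\Lambda)$ we fix $\lambda'=\frac12(\lambda+\Lambda)$ and a corresponding $\hu_\lambda$.

\begin{proof}[Proof of Theorem \ref{T1}]
Only the case $\lambda=\Lambda$ and the strict monotonicity remain, and for these we argue as in \cite{Z}. For $\lambda<\Lambda$, the relations $I_\lambda(\hu_\lambda)<0$ and $\langle I_\lambda'(\hu_\lambda),\hu_\lambda\rangle=0$ give
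\[
\frac sn\|\hu_\lambda\|^p\le\Lambda\Big(\frac1q-\frac1r\Big)|\hu_\lambda|_q^q\le C\|\hu_\lambda\|^q .
\]
So $\|\hu_\lambda\|$ is bounded independently of $\lambda$. Since $u_\lambda\le\hu_\lambda$,
\[
\|u_\lambda\|^p=\int_\Omega f_\lambda(u_\lambda)u_\lambda\,dx\le\int_\Omega f_\lambda(\hu_\lambda)\hu_\lambda\,dx=\|\hu_\lambda\|^p\le C .
\]
Therefore, as $\lambda\uparrow\Lambda$, the functions $u_\lambda$ increase to some $u_\Lambda\in X$ and converge to it weakly. By dominated convergence, $f_\lambda(u_\lambda)\to f_\Lambda(u_\Lambda)$ in $L^{r'}(\Omega)$. By Lemma \ref{Lbasic}(i), $u_\Lambda$ is a positive solution of $(P_\Lambda)$, and it is bounded by Lemma \ref{Lbdd}. Every positive solution of $(P_\Lambda)$ lies above all $u_\lambda$ with $\lambda<\Lambda$, so $u_\Lambda$ is minimal.

Let $0<\lambda_1<\lambda_2\le\Lambda$. As $u_{\lambda_1}$ is bounded, there is $\beta>1$ with
\[
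Au_{\lambda_2}\ge f_{\lambda_2}(u_{\lambda_1})\ge\beta^{p-1}f_{\lambda_1}(u_{\lambda_1})=A(\beta u_{\lambda_1}).
\]
Hence $u_{\lambda_2}\ge\beta u_{\lambda_1}>u_{\lambda_1}$ in $\Omega$.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S4}
We first estimate the energy along a ray, then analyze Palais--Smale sequences, and finally apply the mountain pass theorem. Let
\[
H(u)=\frac1p\|u\|^p-\frac1r|u|_r^r,
\]
and let $w_\eps$ be as in \eqref{defw}. For $x_0\in\Omega$ and small $\eps$ we have $w_\eps(\cdot-x_0)\in X$.

\begin{proposition}\label{Plevel}
Let $0\le u\in X$. For almost every $x_0\in\Omega$, as $\eps\to0$,
\begin{equation}\label{level}
\sup_{t\ge0}H\big(u+tw_\eps(\cdot-x_0)\big)\le H(u)+\frac sn\cS-m_0u(x_0)\,\mu+o(\mu).
\end{equation}
\end{proposition}
\begin{proof}
The energy density
\[
g(x)=\int_{\R^n}\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\,dy
\]
belongs to $L^1(\R^n)$. Let $x_0\in\Omega$ be a Lebesgue point of $g$, $u$ and $u^r$. After a translation, $x_0=0$. Then
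\begin{equation}\label{Leb}
\int_{G_R}|Du|^p\,d\nu\le2\int_{B_R}g\,dx\le CR^n,\qquad\int_{B_R}u^r\,dx\le CR^n\qquad\text{for all }R>0 .
\end{equation}
In this proof the constants may depend on $u$ and $x_0$, but not on $\eps$, $t$ or $R$. We write $w=w_\eps$ and
\[
\omega=\mu\rho^s=\rho^n,
\]
so that $\omega=o(\mu)$.

\medskip\noindent
{\bf Step 1.} {\it The norm.} We claim that
\begin{equation}\label{step1}
\|u+tw\|^p\le\|u\|^p+t^p\cS+C(1+t^{p-1})\,\omega\qquad\text{for all }t\ge0 .
\end{equation}
Outside $G_\rho$ we have $Dw=0$. On $G_\rho$ we use
\[
|a+b|^p\le|b|^p+p|a|(|a|+|b|)^{p-1}\le|b|^p+C|a|^p+C|a||b|^{p-1}
\]
with $a=Du$ and $b=tDw$. This gives
\begin{equation}\label{exp}
\|u+tw\|^p\le\|u\|^p+t^p\|w\|^p+C\int_{G_\rho}|Du|^p\,d\nu+Ct^{p-1}\int_{G_\rho}|Du||Dw|^{p-1}\,d\nu .
\end{equation}
By \eqref{Leb}, the first integral is at most $C\rho^n=C\omega$. For the second, H\"older's inequality, \eqref{Leb} and \eqref{w2} give
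\[
\int_{G_R\setminus G_{R/2}}|Du||Dw|^{p-1}\,d\nu\le C\,(R^n)^{\frac1p}\Big(\mu^{p'}R^{-\frac{n-sp}{p-1}}\Big)^{\frac{p-1}p}=C\mu R^s .
\]
Summing over $R=2^{-k}\rho$, $k\ge0$, we bound the second integral in \eqref{exp} by $C\mu\rho^s=C\omega$. Since $\|w\|^p\le\cS$, \eqref{step1} follows.

\medskip\noindent
{\bf Step 2.} {\it The critical term.} For $a,b\ge0$ let $\Psi(a,b)=(a+b)^r-a^r-b^r$. Since $r>1$, $\Psi$ is nonnegative and nondecreasing in $b$, and $\Psi(a,b)\ge rab^{r-1}-a^r$. We claim that for every $\tau>0$,
\begin{equation}\label{step2}
\liminf_{\eps\to0}\frac1{r\mu}\int_\Omega\Psi(u,\tau w)\,dx\ge\tau^{r-1}m_0u(0).
\end{equation}
Fix $L>0$ and restrict the integral to $B_{L\eps}$. Changing variables, and using \eqref{Leb} and $\eps^n=\mu^r$, we get
\[
\frac1{r\mu}\int_\Omega\Psi(u,\tau w)\,dx\ge\tau^{r-1}\int_{B_L}u(\eps y)\big((U(y)-\mu\kappa)^+\big)^{r-1}dy-CL^n\mu^{r-1}.
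\]
As $\eps\to0$, $u(\eps\,\cdot)\to u(0)$ in $L^1(B_L)$, and the second factor converges uniformly to the bounded function $U^{r-1}$. So the right side tends to $\tau^{r-1}u(0)\int_{B_L}U^{r-1}dy$. Letting $L\to\infty$ proves \eqref{step2}.

\medskip\noindent
{\bf Step 3.} {\it Conclusion.} By \eqref{step1}, \eqref{w1} and the definition of $\Psi$, there is $C_1>0$ such that for all $t\ge0$,
\begin{equation}\label{step3}
H(u+tw)-H(u)\le\cS\Big(\frac{t^p}p-\frac{t^r}r\Big)+C_1\omega(1+t^r)-\frac1r\int_\Omega\Psi(u,tw)\,dx .
\end{equation}
Fix $\tau\in(0,1)$. For $t\le\tau$, the right side is at most $\cS(\frac{\tau^p}p-\frac{\tau^r}r)+2C_1\omega$. For small $\eps$ this stays below $\frac sn\cS$ by a fixed positive amount.

For $t\ge\tau$ and small $\eps$, the sum of the first two terms on the right of \eqref{step3} is at most
\[
C_1\omega+\max_{t\ge0}\Big(\cS\frac{t^p}p-(\cS-rC_1\omega)\frac{t^r}r\Big)=C_1\omega+\frac sn\,\cS^{\frac r{r-p}}(\cS-rC_1\omega)^{-\frac p{r-p}}=\frac sn\cS+O(\omega),
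\]
while $\Psi(u,tw)\ge\Psi(u,\tau w)$. By \eqref{step2} and $\omega=o(\mu)$, the two cases together give
\[
\limsup_{\eps\to0}\frac1\mu\Big(\sup_{t\ge0}H(u+tw)-H(u)-\frac sn\cS\Big)\le-\tau^{r-1}m_0u(0).
\]
Letting $\tau\to1$, we obtain \eqref{level}.
\end{proof}

Fix $\lambda\in(0,\Lambda)$ and write $\hu=\hu_\lambda$. For $x\in\Omega$ and $t\in\R$ define $\widehat f(x,t)=f_\lambda(t\vee\hu(x))$ and its primitive
\[
\widehat F(x,t)=\begin{cases}F_\lambda(t)&\text{if }t\ge\hu(x),\\
F_\lambda(\hu(x))+f_\lambda(\hu(x))(t-\hu(x))&\text{if }t<\hu(x).\end{cases}
\]
The functional
\[
\widehat I(u)=\frac1p\|u\|^p-\int_\Omega\widehat F(x,u)\,dx
\]
is of class $C^1$ on $X$. Since $F_\lambda$ is convex, $\widehat F\le F_\lambda$. Thus
\begin{equation}\label{IhatI}
\widehat I\ge I_\lambda\ \text{ on }X,\qquad\widehat I(u)=I_\lambda(u)\ \text{ if }u\ge\hu .
\end{equation}

\begin{proposition}\label{PPS}
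Suppose that $\widehat I(u_j)\to c_*$ and $\widehat I'(u_j)\to0$ in $X^*$, where
\begin{equation}\label{window}
I_\lambda(\hu)<c_*<I_\lambda(\hu)+\frac sn\cS .
\end{equation}
Then $(P_\lambda)$ has a solution $v\ge\hu$ with $v\ne\hu$ and $I_\lambda(v)\le c_*$.
\end{proposition}
\begin{proof}
Since $\hu$ is bounded, we can write
\[
\widehat f(x,t)=(t^+)^{r-1}+b_1(x,t),\qquad\widehat F(x,t)=\tfrac1r(t^+)^r+b_2(x,t),
\]
with Carath\'eodory functions satisfying $|b_1|\le C(1+|t|^{q-1})$ and $|b_2|\le C(1+|t|^q)$. Hence
\[
c_*+o(1)(1+\|u_j\|)=\widehat I(u_j)-\frac1r\langle\widehat I'(u_j),u_j\rangle\ge\frac sn\|u_j\|^p-C(1+\|u_j\|^q),
\]
and $\{u_j\}$ is bounded. Along a subsequence, $u_j\to v$ weakly in $X$, strongly in $L^q(\Omega)$ and a.e., and $\|u_j-v\|^p\to\ell\ge0$.

The functions $\widehat f(\cdot,u_j)$ are bounded in $L^{r'}(\Omega)$ and converge a.e., hence weakly, to $\widehat f(\cdot,v)$. By Lemma \ref{LBL},
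\[
Av=\widehat f(\cdot,v)\ge f_\lambda(\hu)=A\hu .
\]
So $v\ge\hu$ by Lemma \ref{Lbasic}(ii). Therefore $v$ solves $(P_\lambda)$ and $\widehat I(v)=I_\lambda(v)$.

The integrals of $b_1(x,u_j)u_j$ and $b_2(x,u_j)$ converge to those of $b_1(x,v)v$ and $b_2(x,v)$. By Lemma \ref{LBL} and the Brezis--Lieb lemma,
\[
\|u_j\|^p=\|v\|^p+\ell+o(1),\qquad|u_j^+|_r^r=|v|_r^r+|u_j^+-v|_r^r+o(1).
\]
From $\langle\widehat I'(u_j),u_j\rangle\to0=\langle\widehat I'(v),v\rangle$ we deduce $|u_j^+-v|_r^r\to\ell$, and then
\[
c_*=I_\lambda(v)+\frac sn\ell .
\]
In particular $I_\lambda(v)\le c_*$. As $|u_j^+-v|\le|u_j-v|$, the Sobolev inequality gives $S\ell^{p/r}\le\ell$. So $\ell=0$ or $\ell\ge\cS$. If $v=\hu$, both alternatives contradict \eqref{window}.
\end{proof}

We use the mountain pass theorem without a compactness assumption, in the following form \cite[Theorem 2.9]{W}. Let $\mathcal I$ be a $C^1$ functional on a Banach space, let $\Gamma$ be the set of continuous paths from $e_0$ to $e_1$, and let $c_*=\inf_{\gamma\in\Gamma}\max_{[0,1]}\mathcal I\circ\gamma$. If $c_*>\max\{\mathcal I(e_0),\mathcal I(e_1)\}$, then there is a sequence with $\mathcal I(u_j)\to c_*$ and $\mathcal I'(u_j)\to0$.

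\begin{proof}[Proof of Theorem \ref{T2}]
Apply Proposition \ref{Plevel} to $u=\hu$ at a point with $\hu(x_0)>0$, and let $w=w_\eps(\cdot-x_0)$ with $\eps$ small and fixed. Then $0\le w\in X$ and $w\ne0$. Since $|\hu+tw|_q\ge|\hu|_q$ for $t\ge0$,
\begin{equation}\label{ray}
\sup_{t\ge0}I_\lambda(\hu+tw)-I_\lambda(\hu)\le\sup_{t\ge0}H(\hu+tw)-H(\hu)<\frac sn\cS .
\end{equation}
Let $N$, $c_0$ and $\delta_0$ be as in Proposition \ref{Pbarrier}. As $t\to\infty$, we have $I_\lambda(\hu+tw)\to-\infty$ and $N(\hu+tw)\to\infty$. Choose $T>0$ so that $e_1=\hu+Tw$ satisfies $I_\lambda(e_1)<I_\lambda(\hu)$ and $N(e_1)>\delta_0$. Let $c_*$ be the mountain pass level of $\widehat I$ between $e_0=\hu$ and $e_1$.

Since $N(e_0)=0$, every path from $e_0$ to $e_1$ meets $\{N=\delta_0\}$. By \eqref{barrier} and \eqref{IhatI},
\[
c_*\ge I_\lambda(\hu)+c_0\delta_0^p>\max\{\widehat I(e_0),\widehat I(e_1)\}.
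\]
On the segment from $e_0$ to $e_1$ we have $\widehat I=I_\lambda$, so \eqref{ray} gives $c_*<I_\lambda(\hu)+\frac sn\cS$. Thus $\widehat I$ has a Palais--Smale sequence at a level satisfying \eqref{window}.

Proposition \ref{PPS} provides a solution $v_\lambda\ge\hu\ge u_\lambda$ with $v_\lambda\ne\hu$ and $I_\lambda(v_\lambda)\le c_*$. It is bounded by Lemma \ref{Lbdd}. Finally $Av_\lambda\ge A\hu$, so $v_\lambda>\hu$ a.e.\ in $\Omega$ by Lemma \ref{Lstrong}.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S5}
Now let $s=1$, $r=p^*$, $X=W_0^{1,p}(\Omega)$, $\|u\|=|\nabla u|_p$ and $A=-\Delta_p$. In the previous sections replace $Du$ by $\nabla u$, the measure space $(\R^{2n},\nu)$ by $(\R^n,dx)$, and $G_R$ by $B_R$. Products such as $J(Du)D\varphi$ become scalar products. We check the results of Section \ref{S2} in order.

\begin{itemize}
\item Lemma \ref{LU} holds with $U$ a suitable multiple of $(1+|x|^{p'})^{-(n-p)/p}$, by \cite{Tal}. The proofs of Lemmas \ref{Lw}, \ref{Lbasic}(i),(ii) and \ref{Lbdd} are unchanged. Lemma \ref{Lbasic}(iii) holds with equality.

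\item Of Lemma \ref{Lstrong} we keep only the last assertion: if $Av\ge0$ and $v\ne0$, then $v$ is positive. Indeed $v\ge0$ by Lemma \ref{Lbasic}(ii), and by the weak Harnack inequality \cite{Tr} a nonnegative supersolution in a connected open set is either zero or positive.

\item In Lemma \ref{LPicone}, put $\xi=z_k/(u+\frac1k)$. Then $\nabla\varphi_k=m\xi^{m-1}\nabla z_k-(m-1)\xi^m\nabla u$, and Young's inequality gives
\[
J(\nabla u)\cdot\nabla\varphi_k\le|\nabla u|^{p-m}\Big(m(\xi|\nabla u|)^{m-1}|\nabla z|-(m-1)(\xi|\nabla u|)^m\Big)\le|\nabla u|^{p-m}|\nabla z|^m .
\]
This is \eqref{Pic0}, and the rest of the proof is the same.

\item For Lemma \ref{LBL} we need $\nabla u_j\to\nabla u$ a.e.\ along a subsequence. We use the truncation argument of Boccardo and Murat \cite{BM}. Let $\varphi_j=((u_j-u)\wedge1)\vee(-1)$. Then $\varphi_j\rightharpoonup0$ in $X$, and $\varphi_j\to0$ in $L^r(\Omega)$ by dominated convergence. Hence
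\[
\int_{\{|u_j-u|<1\}}\big(J(\nabla u_j)-J(\nabla u)\big)\cdot\nabla(u_j-u)\,dx=\langle Au_j-Au,\varphi_j\rangle\to0 .
\]
The integrand is nonnegative and $u_j\to u$ a.e. So, along a subsequence, $(J(\nabla u_j)-J(\nabla u))\cdot\nabla(u_j-u)\to0$ a.e. By the strict monotonicity of $J$, $\nabla u_j\to\nabla u$ a.e.

\item In Lemma \ref{Lcoer} take $\psi^\sharp=\psi$ and $\zeta=z\wedge1$. Then \eqref{Phi} follows from the chain rule, and \eqref{Cacc0} from
\[
\nabla\big((M-v)\psi^p\big)=-\psi^p\nabla v+p(M-v)\psi^{p-1}\nabla\psi .
\]
Since $\nabla z=0$ a.e.\ on $\{z=0\}$, we still have $\zeta>0$ a.e.\ outside $E$. The rest of the proof is the same.
\end{itemize}

Sections \ref{S3} and \ref{S4} use the explicit form of the norm only in \eqref{Leb} and in Step 1 of Proposition \ref{Plevel}. With $g=|\nabla u|^p$, both hold as written after the above replacements. The first assertion of Lemma \ref{Lstrong} is used only in the last sentence of Section \ref{S4}, for the strict inequality $v_\lambda>\hu_\lambda$.

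Hence Theorem \ref{T1} holds for \eqref{local}, and for each $\lambda\in(0,\Lambda)$ there is a solution $v_\lambda\ge\hu_\lambda\ge u_\lambda$ with $v_\lambda\ne\hu_\lambda$. This proves Theorem \ref{T3}. \qed

\end{document}
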